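\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Tr}{\mathfrak{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
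\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Chow ring of $\mathbb T$-varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the Chow ring and the cohomology ring of complete $\TT$-varieties of complexity one, without assuming that they are contraction-free. The presentation holds over $\zz$ for smooth varieties, and over $\qq$ for the $\qq$-factorial ones that satisfy Poincar\'e duality, which we characterize combinatorially. For the other $\qq$-factorial ones we compute the homology, which can be non-zero in odd degree. We also prove that the Chow ring of a smooth projective $\TT$-variety of complexity $c$ is generated in degree at most $c+1$.
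\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is about intersection theory on complete \emph{$\TT$-varieties of complexity one}, that is, complete normal complex varieties $X$ of dimension $n$ on which $\TT=(\cc^*)^{n-1}$ acts effectively. The invariant rational functions on $X$ form the function field of a smooth projective curve $Y$, which is $\pp^1$ exactly when $X$ is rational. They define a rational map
\[
\pi\colon X\dashrightarrow Y,
\]
whose indeterminacy locus we denote by $B$. One calls $X$ \emph{contraction-free} if $B=\emptyset$.

The Chow ring of a complete simplicial toric variety is described by the Danilov--Jurkiewicz theorem~\cite[Theorem 10.8]{Da}. Laface, Liendo and Moraga~\cite[Theorems 3 and 4]{LLM} extended it to complexity one, with rational coefficients, for $X$ projective, rational, $\qq$-factorial and contraction-free. They pointed out that without the last hypothesis divisors no longer generate the ring. For all complete rational $X$, N{\o}dland~\cite{No} later presented the Chow groups additively, and Agust\'in Vicente, Bonala and Langlois~\cite{ABL} proved that the odd intersection cohomology vanishes. Botero~\cite{Bo} described the Chow ring by Minkowski weights, again in the contraction-free case. In the differentiable setting there are presentations for Hamiltonian circle actions on four-manifolds~\cite{HK} and under a GKM$_4$ hypothesis~\cite{GS}.

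We remove the contraction-free hypothesis by adding one generator of degree two for each component of $B$. For $p\in Y$ write $F_p=\pi^*(p)=\sum\mu_DD$. The prime divisors in this sum are \emph{vertical} and \emph{lie over} $p$. The other invariant prime divisors are \emph{horizontal}. Fix a finite set $P\subseteq Y$, with $|P|\geq2$, such that $F_p$ is a reduced prime divisor for $p\notin P$. Let $\DD$ be the finite set of the horizontal divisors and of the vertical divisors over $P$. For a set $I$ of divisors put $D_I=\bigcap_{D\in I}D$.

Assume that $X$ is $\qq$-factorial. We will see that the components of $B$ are the non-empty intersections $Z_\tau=D_\tau$, where $\tau\subseteq\DD$ consists of one divisor over each point of $P$. Let $\Tr$ be the set of those $\tau$ with $D_\tau\ne\emptyset$, and put $\mu_\tau=\prod_{D\in\tau}\mu_D$. The cycle $F_p\cdot F_q$ does not depend on $p\neq q$, and we define multiples $\zeta_\tau$ of $[Z_\tau]$ by
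\[
F_p\cdot F_q=\sum_{\tau\in\Tr}\mu_\tau\zeta_\tau .
\]
If $X$ is smooth then $\zeta_\tau=[Z_\tau]$.

Let $\Lambda$ be $\zz$ or $\qq$. Take variables $x_D$ of degree one, for $D\in\DD$, and $z_\tau$ of degree two, for $\tau\in\Tr$. Put $x_I=\prod_{D\in I}x_D$, and $x(E)=\sum a_Dx_D$ for a divisor $E=\sum a_DD$. Let $h=x(F_{p_0})$ for a fixed $p_0\in P$. We denote by $\mathscr J(X)$ the ideal of $\Lambda[x_D,z_\tau]$ given by the following relations.
\begin{enumerate}
\item[(R1)] $x(E)=0$ if $E$ is principal.
\item[(R2)] $x_I=0$ if $D_I=\emptyset$, and $x_Iz_\tau=0$ if $D_I\cap Z_\tau=\emptyset$.
\item[(R3)] $x_Dx_E=\sum_{\tau\ni D,E}\frac{\mu_\tau}{\mu_D\mu_E}z_\tau$ if $D$ and $E$ lie over distinct points.
\item[(R4)] $x_{D'}z_\tau=x_Dz_{\tau'}$ if $\tau\setminus\tau'=\{D\}$ and $\tau'\setminus\tau=\{D'\}$.
\item[(R5)] $z_\tau z_{\tau'}=q_{\tau,\tau'}z_\tau$ for all $\tau,\tau'$, where $q_{\tau,\tau'}$ is the degree two part of
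\[
(1+h)^{2-|P|}\prod_{D\in\tau'\setminus\tau}x_D\prod_{D\in\tau'\cap\tau}(\varepsilon_D+x_D).
\]
\end{enumerate}
Here $\varepsilon_D=1$ if $\Lambda=\zz$, and $\varepsilon_D=1/\mu_D$ if $\Lambda=\qq$. Finally, we call $x\in X$ a \emph{triple point} if there are three points $p\in Y$ for each of which at least two components of $F_p$ pass through $x$. We write $A^*(X)$ for the operational Chow ring. Our main result is the following.

\begin{introthm}\label{ring}
Let $X$ be a complete rational $\TT$-variety of complexity one. Assume either that $X$ is smooth and $\Lambda=\zz$, or that $X$ is $\qq$-factorial without triple points and $\Lambda=\qq$. Then $x_D\mapsto[D]$, $z_\tau\mapsto\zeta_\tau$ induces ring isomorphisms
\[
\Lambda[x_D,z_\tau\,:\,D\in\DD,\ \tau\in\Tr]/\mathscr J(X)\simeq A^*(X)_\Lambda\simeq H^*(X,\Lambda).
\]
\end{introthm}

When $B=\emptyset$ this is the presentation of~\cite{LLM}, now without projectivity, and with integer coefficients in the smooth case. Non-rational varieties are treated in Theorem~\ref{genus}. In Theorem~\ref{ring} cycles are regarded as elements of the two rings by Poincar\'e duality. The next result shows that the theorem covers all the rational $\qq$-factorial varieties on which this can be done.

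\begin{introthm}\label{duality}
For a complete rational $\qq$-factorial $\TT$-variety $X$ of complexity one the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has no triple points.
\item[(b)] $X/\Gamma$ has quotient singularities for some finite subgroup $\Gamma\subseteq\TT$.
\item[(c)] The map $\cap[X]\colon A^k(X)_\qq\to A_{n-k}(X)_\qq$ is bijective for all $k$.
\item[(d)] The map $\cap[X]\colon H^k(X,\qq)\to H_{2n-k}(X,\qq)$ is bijective for all $k$.
\end{enumerate}
These conditions always hold if $n\leq4$.
\end{introthm}

In the presence of triple points the relations (R1)--(R4) still determine the Chow groups and the homology. Let $M$ be the character lattice of $\TT$, and put
\[
S=\Sym(M)_\Lambda,\qquad \RR=\Lambda[x_D:D\in\DD]/(x(F_p)-h:p\in P).
\]
For $Y=\pp^1$ the ring $\RR$ is an $S$-algebra by $u\mapsto x(\div g)$, where $g$ is any rational eigenfunction of weight $u$ whose divisor is supported on $\DD$. Let $\MM$ be the graded $\RR$-module with generators $1$ and $z_\tau$, and relations (R2)--(R4).

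\begin{introthm}\label{homology}
Let $X$ be a complete rational $\qq$-factorial $\TT$-variety of complexity one, and let $\Lambda=\qq$. Then $A_{n-*}(X)_\qq\simeq\MM/M\MM$, the homology of $X$ has only even weights, and
\[
\Gr^W_{-2k}H_{2k+i}(X,\qq)\simeq\Tor_i^S(\MM,\qq)_{n-k}.
\]
In particular the odd homology vanishes if and only if the cycle map $A_*(X)_\qq\to H_*(X,\qq)$ is bijective, if and only if $\MM$ is free over $S$.

For every $n\geq5$ there is a projective locally factorial such $X$ which has odd homology, and whose ring $A^*(X)_\qq$ needs $n-3$ generators of degree $n-2$.
\end{introthm}

Thus~\cite[Theorem 3]{LLM} does not extend to all $\qq$-factorial varieties, and for these the degrees of the generators of the Chow ring are unbounded. The examples also show that the purity asserted in~\cite[Corollary 2]{LLM}, whose proof deduces Poincar\'e duality from $\qq$-factoriality, needs a further hypothesis. It holds when there are no triple points.

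Our last result extends the bound on the generators in Theorem~\ref{ring} to any complexity $c=\dim X-\dim\TT$. We do not describe the relations when $c\geq2$.

\begin{introthm}\label{higher}
Let $X$ be a smooth projective variety with an effective torus action of complexity $c$. Then the ring $A^*(X)$ is generated in degree at most $c+1$, and $H^*(X,\zz)$ in degree at most $2c+2$. Both bounds are sharp for every $c$.
\end{introthm}

For smooth projective varieties, Brion~\cite[Section 3]{Br} describes the rational equivariant Chow ring as a subring of that of the fixed locus. We start instead from his presentation of the equivariant Chow groups by invariant cycles, and use fixed points only to verify (R5). The comparison with homology rests on Totaro's theorems on linear varieties~\cite{To}. The $\Tor$ formula follows the purity argument of Franz and Weber~\cite{FW}.

Section~\ref{comb} classifies the invariant subvarieties, and Section~\ref{groups} computes the Chow groups. Theorems~\ref{duality}, \ref{ring}, \ref{homology} and~\ref{higher} are proved in Sections~\ref{cohom}, \ref{chow}, \ref{hom} and~\ref{high}, respectively.

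\section{Combinatorial description of the invariant subvarieties}\label{comb}

In Sections~\ref{comb}--\ref{hom}, $X$ is a complete $\qq$-factorial $\TT$-variety of complexity one. Its orbits can be read from a divisorial fan or, if it is rational, from its Cox ring, see~\cite{AH,HS,LS}. We derive directly the form of this description that we need.

Recall that $X$ is covered by invariant affine open sets~\cite{Su}. Any variety with a $\TT$-action has an invariant open subset which is the product of a quotient torus and a variety with trivial action. In particular $P$ exists and $\DD$ is finite.

Let $\EE\subseteq\cc(X)^*$ be the group of eigenfunctions, an extension of $M$ by $\cc(Y)^*$. Subvarieties are closed and irreducible. On an invariant affine open set, invariant ideals are generated by eigenfunctions. Hence the following hold for an invariant subvariety $W$.
\begin{enumerate}
\item[(E1)] The maximal ideal of $\mathcal O_{X,W}$ is generated by elements of $\EE$.
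\item[(E2)] Each rational eigenfunction on $W$ is the restriction of an element of $\EE\cap\mathcal O_{X,W}^*$.
\item[(E3)] Each invariant Cartier divisor has a local equation at $W$ which lies in $\EE$.
\end{enumerate}
Let $\widehat\DD$ be the set of all invariant prime divisors, and let $I(W)\subseteq\widehat\DD$ consist of those containing $W$. For a point $x$ put $I(x)=I(\overline{\TT x})$.

\begin{lemma}\label{order}
For invariant subvarieties, $W'\subseteq W$ if and only if $I(W)\subseteq I(W')$. Moreover $B=F_p\cap F_q$, as sets, for any $p\neq q$.
\end{lemma}

\begin{proof}
Assume $I(W)\subseteq I(W')$, and let $\Spec A$ be an invariant affine open set meeting $W'$. An eigenfunction in $A$ has no pole along the members of $I(W)$, so $A\subseteq\mathcal O_{X,W}$ by normality. Since $X$ is separated, $W$ meets $\Spec A$. An eigenfunction in $A$ which vanishes on $W$ vanishes on a member of $I(W)$, hence on $W'$. Thus $W'\subseteq W$. The converse is clear.

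If $x\notin F_p$, then all regular functions on $Y\setminus\{p\}$ are regular at $x$, so $x\notin B$. If $x\in F_p\setminus B$, then $\pi(x)=p$. This gives the second statement.
\end{proof}

\begin{definition}
For $I\subseteq\widehat\DD$, let $I_p$ be the set of its members over $p$ and $I_{\rm hor}$ the set of its horizontal members. We call $I$ \emph{thin} if $I_p\neq\emptyset$ for at most one $p$, and \emph{full} if $I_p\neq\emptyset$ for all $p\in Y$. We put
\[
\kappa(I)=|I|\ \text{ if $I$ is thin},\qquad
\kappa(I)=2+|I_{\rm hor}|+\sum_p(|I_p|-1)\ \text{ if $I$ is full}.
\]
A \emph{transversal} is a full set with $\kappa(I)=2$.
\end{definition}

By Lemma~\ref{order}, $I(W)$ is full if $W\subseteq B$ and thin otherwise.

\begin{lemma}\label{codim}
Every invariant subvariety $W$ has codimension $\kappa(I(W))$. If $I(W)$ has a vertical member then $W$ has a dense orbit, and otherwise $\cc(W)^\TT=\cc(Y)$. If $B\neq\emptyset$ then $Y=\pp^1$.
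\end{lemma}

\begin{proof}
Put $I=I(W)$ and $K_W=\cc(Y)^*\cap\mathcal O_{X,W}^*$, and let $M_W$ be the image of $\EE\cap\mathcal O_{X,W}^*$ in $M$. By (E2), the rank of $M_W$ is the dimension of a general orbit in $W$, and the non-zero elements of $\cc(W)^\TT$ are restrictions from $K_W$. By (E3) and $\qq$-factoriality, the orders of vanishing give a surjection $\EE_\qq\to\bigoplus_I\qq$. We get an exact sequence
\[
0\to(\cc(Y)^*/K_W)_\qq\to\textstyle\bigoplus_I\qq\to(M/M_W)_\qq\to0 .
\]
If $I$ has no vertical member, then $K_W=\cc(Y)^*$ and $\dim W=1+\operatorname{rk}M_W$. If $I$ is thin with $I_p\neq\emptyset$, then $K_W=\mathcal O_{Y,p}^*$ and $\dim W=\operatorname{rk}M_W$. In both cases the sequence gives $\codim W=|I|$.

If $I$ is full, then $K_W=\cc^*$ and $\dim W=\operatorname{rk}M_W$. The first map of the sequence factors through the injection $\operatorname{Div}(Y)_\qq\to\bigoplus_I\qq$, whose cokernel has dimension $\kappa(I)-2$. Hence
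\[
\codim W-1=\dim\Pic(Y)_\qq+\kappa(I)-2 .
\]
So $\Pic(Y)_\qq$ has finite dimension. This forces $Y=\pp^1$, and then $\codim W=\kappa(I)$.
\end{proof}

\begin{proposition}\label{strata}
If $I$ is thin or full and $D_I\neq\emptyset$, then $D_I$ is irreducible and $I(D_I)=I$. The components of $B$ are the non-empty $D_I$ with $I$ a transversal.
\end{proposition}

\begin{proof}
Since $X$ is $\qq$-factorial, cutting with a divisor raises the codimension by at most one. Let $I$ be thin and let $W$ be a component of $D_I$. Then $I\subseteq I(W)$ and $\kappa(I(W))\leq|I|$. Any full set containing $I$ has $\kappa>|I|$, so $I(W)=I$. By Lemma~\ref{order} there is only one such $W$.

A component $Z$ of $B=F_p\cap F_q$ has codimension at most two, so $I(Z)$ is a transversal. Conversely, let $J$ be a transversal and $x\in D_J$. Choose a component $Z$ of $B$ through $x$, and suppose that $D\in J\setminus I(Z)$ lies over $p$. A component $W$ of $Z\cap D$ through $x$ has codimension three, so $I(W)=I(Z)\cup\{D\}$. For $q\neq p$, a component $Z'$ of $D\cap F_q$ containing $W$ is a component of $B$, and $D\in I(Z')\subseteq I(W)$. Thus $I(Z')$ is obtained from $I(Z)$ by replacing its member over $p$ with $D$. After at most $|P|$ such steps we reach a component $Z\ni x$ with $I(Z)=J$. By Lemma~\ref{order} it does not depend on $x$, so $D_J=Z$.

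Finally, a full set $I$ contains a transversal $J$. Each component $W$ of $D_I=D_J\cap D_{I\setminus J}$ has codimension at most $2+|I\setminus J|=\kappa(I)$. Hence $I(W)=I$, and $W$ is unique.
\end{proof}

For $\tau\in\Tr$ we write $\bar\tau=\tau\cup\{F_p:p\notin P\}$. Every $F_p$ contains $B$, so $D_\tau=D_{\bar\tau}$ and $I(Z_\tau)=\bar\tau$.

\subsection{Local structure}

\begin{lemma}\label{smooth}
Let $X$ be smooth and let $W\subseteq B$ be an invariant subvariety. There are points $p\neq q$ such that, for all $s\neq p,q$, exactly one component of $F_s$ contains $W$, and it has multiplicity one. If $W=Z_\tau$, they can be chosen so that the members of $\bar\tau$ over $p$ and $q$ are transversal at the generic point of $W$.
\end{lemma}

\begin{proof}
Choose local equations $g_D\in\EE$ at $W$ for $D\in I(W)$. By (E1) they generate the maximal ideal of $\mathcal O_{X,W}$, so those indexed by some $J\subseteq I(W)$ form a regular system of parameters. Then $W$ is a component of $D_J$, and $J$ is not thin by Proposition~\ref{strata}. Take $D,E\in J$ over points $p\neq q$.

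Only one component $Z$ of $D\cap E$ contains $W$, and $D,E$ are transversal at its generic point. By Proposition~\ref{strata}, only one transversal in $I(W)$ contains $D$ and $E$. So $|I(W)_s|=1$ for $s\neq p,q$. At the generic point of $Z$ the divisor $F_s$ has an equation $\eta g_D^{\mu_D}-g_E^{\mu_E}$ with $\eta$ a unit. After completing and extending the residue field, $\eta$ can be absorbed in $g_D$. The resulting binomial has no multiple factor, so $F_s$ is reduced there.
\end{proof}

Fix a splitting $u\mapsto\chi^u$ of $\EE\to M$. The first part of the next lemma is the toroidal structure of~\cite[Chapter IV]{KKMS}.

\begin{lemma}\label{charts}
Let $x\in X$.
\begin{enumerate}
\item Let $x\notin B$ and let $t$ be a uniformizer at $p=\pi(x)$. The forms $\ord_D$, for $D\in I(x)$, on the lattice $L=\{t^k\chi^u\}$ are linearly independent. If $\sigma$ is the cone they span, then near $x$ the variety $X$ is the pullback, along $t$, of the toric morphism $\Spec\cc[\sigma^\vee\cap L]\to\Aff^1$.
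\item Let $x\in B$. Assume that for all $s\neq0,\infty$ exactly one component of $F_s$ passes through $x$, and that it has multiplicity one. Then $x$ has a neighborhood isomorphic to an open subset of a simplicial toric variety.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_x$ be the span of the $g\in\EE$ with $\ord_Dg\geq0$ for all $D\in I(x)$. It lies in $\mathcal O_{X,x}$ and contains the coordinate ring of an invariant affine neighborhood of $x$. So $\mathcal O_{X,x}$ is a localization of $A_x$. In case (1) we have $\EE=\mathcal O_{Y,p}^*\cdot L$, and therefore $A_x=\mathcal O_{Y,p}\otimes_{\cc[t]}\cc[\sigma^\vee\cap L]$.

In case (2), let $t$ be the coordinate of $\pp^1$. As $\Pic(\cc^*)=0$, we may choose the $\chi^u$ of order zero along the members of $I(x)$ over $\cc^*$. Let $L=\{t^k\chi^u\}$, and let $\sigma$ be spanned by the forms $\ord_D$ for the other members $D$ of $I(x)$. If $f\chi^u\in A_x$ with $f\in\cc(t)^*$, then $f=\sum a_kt^k$ is a Laurent polynomial. For each of these $D$ we have $\ord_Df=\min\{\ord_Dt^k:a_k\neq0\}$. Hence $A_x=\cc[\sigma^\vee\cap L]$.

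In both cases the generators of $\sigma$ are linearly independent, because the map $\EE_\qq\to\bigoplus_{I(x)}\qq$ is surjective.
\end{proof}

\begin{lemma}\label{quotient}
Let $m$ be a common multiple of the $\mu_D$, and let $\Gamma$ be the $m$-torsion subgroup of $\TT$. Then all the divisors $F_p$ of $X/\Gamma$ are reduced. If $X$ has no triple points, then $X/\Gamma$ has quotient singularities.
\end{lemma}

\begin{proof}
The quotient is a complete $\qq$-factorial $\TT/\Gamma$-variety with the same curve $Y$ and the same poset of invariant subvarieties. Let $D$ be vertical, with image $D'$ and ramification index $e$, so that $\mu_D=e\mu_{D'}$. The divisor $D'$ has a uniformizer of the form $f\chi^{mu}$ with $f\in\cc(Y)^*$. So $e=\ord_D(f\chi^{mu})$ is divisible by $\mu_D$, and $\mu_{D'}=1$. The last statement now follows from Lemma~\ref{charts}.
\end{proof}

\section{The Chow groups}\label{groups}

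In this section $Y$ has any genus. Cycles have coefficients in $\Lambda$, where $\Lambda=\qq$, or $X$ is smooth and $\Lambda=\zz$. If the support of a divisor $E$ contains no component of a cycle $\alpha$, then $E\cdot\alpha$ is a well-defined cycle. Intersections with divisors commute in the Chow group of the common support~\cite[\S2.3 and Corollary 2.4.2]{Fu}.

\begin{lemma}\label{cycles}
The cycle $F_p\cdot F_q$ does not depend on $p\neq q$. If $D,E\in\widehat\DD$ lie over distinct points, then
\begin{equation}\label{c3}
D\cdot E=\sum_{\bar\tau\ni D,E}\frac{\mu_\tau}{\mu_D\mu_E}\,\zeta_\tau .
\end{equation}
In the situation of {\rm(R4)} we have the equality of cycles
\begin{equation}\label{c4}
D'\cdot\zeta_\tau=D\cdot\zeta_{\tau'} .
\end{equation}
If $X$ is smooth then $\zeta_\tau=[Z_\tau]$.
\end{lemma}

\begin{proof}
We may assume $B\neq\emptyset$, so $Y=\pp^1$. For $q,q'\neq p$, the difference $F_q-F_{q'}$ is the divisor of a function which restricts to a non-zero constant on each component of $F_p$. So $F_q\cdot F_p=F_{q'}\cdot F_p$, and the first statement follows by symmetry.

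If $D,E\in\bar\tau$ lie over $p\neq q$, they are the only components of $F_p$ and $F_q$ containing $Z_\tau$. So the coefficient of $Z_\tau$ in $F_p\cdot F_q$ is $\mu_D\mu_E$ times its coefficient in $D\cdot E$. This is~\eqref{c3}. With Lemma~\ref{smooth} it gives $\zeta_\tau=[Z_\tau]$ in the smooth case.

Both sides of~\eqref{c4} are supported on $W=Z_\tau\cap Z_{\tau'}$, which we may assume non-empty. Then $W$ is irreducible of codimension three, and $I(W)=\bar\tau\cup\bar\tau'$. No other component of $B$ contains $W$, so we may remove the other components from $X$. Let $q$ differ from the point under $D$ and $D'$. Then
\[
D\cdot F_q=\frac{\mu_\tau}{\mu_D}\zeta_\tau,\qquad D'\cdot F_q=\frac{\mu_{\tau'}}{\mu_{D'}}\zeta_{\tau'},
\]
and the two coefficients are equal. Now use $D'\cdot D\cdot F_q=D\cdot D'\cdot F_q$.
\end{proof}

Let $A^\TT_*(X)$ be the equivariant Chow group~\cite{EG}. An invariant divisor acts on it through its equivariant first Chern class. We choose signs so that $u\in M$ acts as $\div(\chi^u)$. By~\cite[Theorem 2.1 and Corollary 2.3]{Br}, the $S$-module $A_*^\TT(X)$ has as generators the invariant subvarieties $W$, and as relations
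\begin{equation}\label{brion}
[\div_W(g)]=u\cdot[W]
\end{equation}
for the rational eigenfunctions $g$ on $W$, of weight $u$. Moreover $A_*(X)=A_*^\TT(X)/MA^\TT_*(X)$. These results hold for any scheme with a torus action.

We first work with all invariant divisors. Put
\[
\widehat\RR=\Lambda[x_D:D\in\widehat\DD]/(x(\div f):f\in\cc(Y)^*),
\]
an $S$-algebra by $u\mapsto x(\div\chi^u)$. Let $\widehat\MM$ be the $\widehat\RR$-module with generators $1,z_\tau$ and relations (R2)--(R4), where the divisors range over $\widehat\DD$ and $\tau$ is read as $\bar\tau$.

\begin{proposition}\label{module}
The assignment $1\mapsto[X]$, $z_\tau\mapsto\zeta_\tau$ defines an isomorphism of $\widehat\RR$-modules $\phi\colon\widehat\MM\to A^\TT_{n-*}(X)$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{cycles}. To construct its inverse, we attach to each invariant subvariety $W$ the element
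\[
m_W=x_{I(W)}\ \text{ if }W\not\subseteq B,\qquad
m_W=x_{I(W)\setminus\bar\tau}\,z_\tau\ \text{ if }W\subseteq Z_\tau
\]
of $\widehat\MM$. Let $\langle W\rangle$ be the cycle obtained by intersecting $[X]$, respectively $\zeta_\tau$, with the divisors in this monomial. By Proposition~\ref{strata}, each transversal in $I(W)$ is of the form $\bar\tau$, so any two choices of $\tau$ are connected by exchanges of one member. By (R4) and~\eqref{c4}, neither $m_W$ nor $\langle W\rangle$ depends on $\tau$.

Again by Proposition~\ref{strata}, each of the successive intersections is proper and irreducible. So $\langle W\rangle$ is a positive multiple of $[W]$. If $X$ is smooth then $\langle W\rangle=[W]$. Indeed, suppose $I(W_1)=I(W_0)\cup\{D\}$ with $D\notin I(W_0)$. By (E1) the equations of the members of $I(W_1)$ generate the maximal ideal of $\mathcal O_{X,W_1}$. So the equation of $D$ generates the maximal ideal of $\mathcal O_{W_0,W_1}$.

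We can thus define a linear map $\psi$ on invariant cycles by $\psi\langle W\rangle=m_W$. We claim that
\begin{equation}\label{key}
\psi(E\cdot\langle W\rangle)=x_E\,m_W\qquad\text{for all }E\in\widehat\DD\setminus I(W).
\end{equation}
If $E\cap W=\emptyset$, both sides vanish by (R2), so assume $E\cap W\ne\emptyset$. If $I(W)\cup\{E\}$ is thin or full, both sides are $m_{E\cap W}$.

Otherwise $I(W)$ is thin and has a vertical member $D$, and $E$ lies over another point. The set $J=I(W)\setminus\{D\}$ is disjoint from each $\bar\tau$ which contains $D$. We intersect first $D$ with $E$, and then with the members of $J$. By~\eqref{c3},
\[
E\cdot\langle W\rangle=\sum_{\bar\tau\ni D,E}\frac{\mu_\tau}{\mu_D\mu_E}\,\langle Z_\tau\cap D_J\rangle ,
\]
where $\langle\emptyset\rangle=0$. This holds in the top Chow group of $E\cap W$, so it is an equality of cycles. By (R2) and (R3), $\psi$ sends the right-hand side to $x_Jx_Dx_E$. This proves~\eqref{key}.

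Let $g$ be a rational eigenfunction of weight $u$ on $W$, and lift it to $\tilde g\in\EE$ by (E2). Then $\div_W(g)=\div(\tilde g)\cdot[W]$, and~\eqref{key} gives $\psi(\div_Wg)=u\,\psi[W]$. So $\psi$ respects~\eqref{brion} and defines an $S$-linear map $A_*^\TT(X)\to\widehat\MM$, with $\phi\psi=\mathrm{id}$.

It remains to see that $\psi$ is surjective. Its image contains $1$ and the $z_\tau$, so it suffices to show that it contains all the $x_Dm_W$. By (E3) there are $g\in\EE$ and $k\geq1$, with $k=1$ if $X$ is smooth, such that no component of $E=kD-\div g$ contains $W$. If $u$ is the weight of $g$, then
\[
k\,x_Dm_W=u\,m_W+\psi(E\cdot\langle W\rangle)
\]
lies in the image.
\end{proof}

\begin{proposition}\label{finite}
If $Y=\pp^1$, then $\MM\simeq A_{n-*}^\TT(X)$. Hence $A_{n-*}(X)\simeq\MM/M\MM$ is the $\Lambda[x_D:D\in\DD]$-module with generators $1,z_\tau$ and relations {\rm(R1)--(R4)}.
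\end{proposition}

\begin{proof}
We have $\widehat\RR=\RR$, with $x_{F_p}=h$ for $p\notin P$. We must check that the relations involving such an $F_p$ hold in $\MM$. For (R3), multiply by $\mu_E$ and sum over the divisors $E$ over a point of $P$. For vertical $D\in\DD$ this gives $hx_D=\sum_{\tau\ni D}(\mu_\tau/\mu_D)z_\tau$, and summing again gives $h^2=\sum\mu_\tau z_\tau$. The relations $x_Iz_\tau=0$ hold because $Z_\tau\subseteq F_p$.

Let $D_I=\emptyset$ with $F_p\in I$. If $I$ is not thin, (R3) reduces $x_I=0$ to relations of the previous kind. If $I$ is thin, then $J=I\setminus\{F_p\}$ is horizontal. If $D_J$ were non-empty, it would dominate $Y$ by Proposition~\ref{strata}, and so it would meet $F_p$ by completeness. Hence $x_J=0$.

For the last statement, note that a rational function with invariant divisor is an eigenfunction, because $X$ is complete.
\end{proof}

\section{The cohomology ring}\label{cohom}

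In this section $X$ is rational. By Lemma~\ref{codim} and noetherian induction, each invariant open subset of $X$ is stratified by tori and by products of a torus with an open subset of $\Aff^1$. So its Borel--Moore homology has only even weights, and it is a linear variety in the sense of~\cite{To}. Totaro proves the following for any linear variety $V$~\cite[Proposition 1, Theorems 2 and 3]{To}.
\begin{enumerate}
\item[(T1)] The map $A_*(V)\otimes A_*(V)\to A_*(V\times V)$ is bijective.
\item[(T2)] If $V$ is complete, then $A^k(V)\simeq\Hom(A_k(V),\zz)$.
\item[(T3)] The cycle map identifies $A_k(V)_\qq$ with the part of weight $-2k$ of $H^{BM}_{2k}(V,\qq)$.
\end{enumerate}

\begin{proposition}\label{compare}
If $X$ is smooth, the cycle map $A^*(X)\to H^*(X,\zz)$ is an isomorphism of torsion-free rings. If $X$ satisfies condition {\rm(b)} of Theorem~\ref{duality}, then it satisfies {\rm(c)} and {\rm(d)}, and the cycle map induces a ring isomorphism $A^*(X)_\qq\simeq H^*(X,\qq)$.
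\end{proposition}

\begin{proof}
For smooth $X$ we argue as in~\cite{ES}. By (T1) the class of the diagonal is $\sum a_i\times b_i$ with $a_i,b_i\in A^*(X)$. Then every class $\gamma$, in the Chow ring or in cohomology, equals $\sum\deg(\gamma a_i)b_i$. The first statement follows.

Assume (b), and let $\rho\colon X\to X'=X/\Gamma$ be the quotient map. Since $\TT$ is connected, $\Gamma$ acts trivially on homology, cohomology and Chow groups. So $\rho$ identifies these groups for $X$ and $X'$ over $\qq$. As $X'$ is a rational homology manifold, (d) holds and $H^k(X,\qq)$ is pure of weight $k$. Hence the odd homology vanishes, and $A_k(X)_\qq=H_{2k}(X,\qq)$ by (T3).

Varieties with quotient singularities satisfy (c) by~\cite[Sections 2 and 6]{Vi}. Pulling back operational classes from $X'$ and using the projection formula, we see that $A^k(X)_\qq\to A_{n-k}(X)_\qq$ is surjective. Both spaces have the same dimension by (T2) and (d). This proves (c).

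By (T2) there is a bijection $\gamma\colon A^k(X)_\qq\to H^{2k}(X,\qq)$ which preserves the pairing with $A_k(X)_\qq$. Let $f\colon\tilde X\to X$ be an equivariant resolution. The classes $f^*a$ and $f^*\gamma(a)$ have the same pairing with all cycles of $\tilde X$, so they agree by the smooth case. Since $f^*$ is injective on cohomology by (d), $\gamma$ is multiplicative. Applying $f_*$ shows that $\gamma(a)\cap[X]$ is the cycle class of $a\cap[X]$.
\end{proof}

\begin{lemma}\label{retract}
Let $x\in B$, and let $U$ be the complement of the finitely many invariant prime divisors which do not contain $x$. There is a morphism $\Aff^1\times U\to U$ which is the identity at $1$ and, at $0$, is a retraction onto a subvariety $O$ isomorphic to a torus.
\end{lemma}

\begin{proof}
By Lemma~\ref{order}, $x$ lies in the closure of every orbit in $U$. So $U$ lies in any invariant affine neighborhood of $x$. There it is the complement of a $\qq$-Cartier divisor, so $U=\Spec A$ is affine. We have $A_0=\cc$, since each $F_p$ passes through $x$.

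Choose a one-parameter subgroup $\lambda$ in the relative interior of the dual of the weight cone of $A$. If $0\neq a\in A_u$ and $\langle\lambda,u\rangle=0$, then $A_{-ku}\neq0$ for some $k\geq1$. So $a$ is a unit and $A_u=\cc a$. Thus the $\lambda$-invariants of $A$ form the coordinate ring of a torus, and the action of $\lambda$ extends to the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
By Lemma~\ref{quotient} and Proposition~\ref{compare}, (a) implies (b), and (b) implies (c) and (d). A triple point $x$ has $\kappa(I(x))\geq5$, so there is none if $n\leq4$. We now let $x$ be a triple point and show that (c) and (d) fail.

For $i=1,2,3$ choose $D_i^+\neq D_i^-$ in $I(x)$ over $p_i$, where the three points $p_i$ are distinct. Choose one member of $I(x)$ over each other point of $P$. We obtain eight elements of $\Tr$. For these put $\ell(z_\tau)=\pm1/\mu_\tau$, where the sign is the product of the three signs occurring in $\tau$. Let $\ell$ vanish on the other $z_\tau$ and on all the $x_Dx_E$.

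Requiring $\tau$ to contain two given divisors leaves at least one of the three signs free, so $\ell$ respects (R3). By Proposition~\ref{finite}, $\ell$ is a non-zero linear form on $A_{n-2}(X)_\qq$. It vanishes on each invariant subvariety $W$ of codimension two which does not contain $x$, since $[W]$ is a multiple of $m_W$. Let $U$ be as in Lemma~\ref{retract}. Invariant subvarieties generate $A_{n-2}(X\setminus U)$, so $\ell$ factors through the restriction to $U$. Hence some $\alpha\in A_{n-2}(X)_\qq$ has non-zero restriction to $U$. By (T3) the same is true of its homology class.

On the other hand, let $a\in A^2(X)_\qq$. Operational classes commute with Gysin maps, and the Gysin maps $A_*(\Aff^1\times U)\to A_*(U)$ at $0$ and at $1$ agree. Since $A^2(O)=0$, Lemma~\ref{retract} gives $a\cap[U]=0$. Likewise each class in $H^4(X,\qq)$ vanishes on $U$, because $H^4(X,\qq)$ has weights at most $4$, while $H^4(U,\qq)=H^4(O,\qq)$ has weight $8$. So neither duality map has $\alpha$ in its image.
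\end{proof}

\section{The Chow ring}\label{chow}

\begin{lemma}\label{square}
Under the hypotheses of Theorem~\ref{ring}, the relations {\rm(R5)} hold in $H^*(X,\Lambda)$.
\end{lemma}

\begin{proof}
Equivariant Poincar\'e duality over $\Lambda$ holds on every invariant open subset of $X$. This is clear if $X$ is smooth, and otherwise we pass to $X/\Gamma$ as in Proposition~\ref{compare}. So $D$ and $\zeta_\tau$ define classes $x_D$ and $z_\tau$ in $H^*_\TT(X,\Lambda)$, which vanish on $X\setminus D$ and $X\setminus Z_\tau$ respectively. They satisfy (R3), and $x(F_p)=h$ for all $p$.

Since $H^*(X,\Lambda)$ is free and even, $H_\TT^*(X,\Lambda)$ is free over $S$. By the localization theorem it injects into the equivariant cohomology of the fixed locus. A fixed point in $B$ is isolated, because its invariant affine neighborhoods have only constant invariant regular functions. It is therefore enough to prove that $z_{\tau'}=q_{\tau,\tau'}$ after restriction to a fixed point $x\in Z_\tau$.

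Choose $p\neq q$ in $P$ such that, for $s\in P\setminus\{p,q\}$, the member $D_s$ of $\tau$ over $s$ is the only component of $F_s$ through $x$. If $\Lambda=\qq$ this is possible because $x$ is not a triple point. If $\Lambda=\zz$ we use Lemma~\ref{smooth}, which also allows us to assume $\mu_{D_s}=1$. At $x$ we have $h=\mu_{D_s}x_{D_s}$, so in both cases
\[
\varepsilon_{D_s}+x_{D_s}=(1+h)/\mu_{D_s}.
\]
If some $D_s$ is not in $\tau'$, then a member of $\tau'\setminus\tau$ misses $x$, and both $z_{\tau'}$ and $q_{\tau,\tau'}$ vanish at $x$.

Otherwise let $D,E$ be the members of $\tau'$ over $p,q$. The series in (R5) restricts to $\frac{\mu_D\mu_E}{\mu_{\tau'}}(a+x_D)(b+x_E)$ for some constants $a,b$. Thus $q_{\tau,\tau'}=\frac{\mu_D\mu_E}{\mu_{\tau'}}x_Dx_E$ at $x$. In relation (R3) for $D$ and $E$, all the terms other than the one of $\tau'$ vanish at $x$. So this class equals $z_{\tau'}$.
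\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
By Lemma~\ref{quotient} and Proposition~\ref{compare} we may identify $A^*(X)_\Lambda$, $A_{n-*}(X)_\Lambda$ and $H^*(X,\Lambda)$. By Lemmas~\ref{cycles} and~\ref{square} we have maps
\[
\MM/M\MM\longrightarrow\Lambda[x_D,z_\tau]/\mathscr J(X)\longrightarrow A^*(X)_\Lambda ,
\]
the second of which is a ring homomorphism. The first is surjective, since (R5) lowers the degree of a monomial in the variables $z_\tau$ as long as it is at least two. The composition is bijective by Proposition~\ref{finite}. Hence both maps are bijective.
\end{proof}

\begin{remark}
It follows that $A^*(X)_\Lambda$ is generated by divisors if and only if the right-hand sides of (R3) span $\bigoplus_\tau\Lambda z_\tau$. Consider the quadric $t_1t_2+y_1y_2+w_1w_2=0$ in $\pp^5$, the obstruction given in~\cite{LLM}. Here $|P|=3$, all the $x_D$ equal the hyperplane class $H$, and $B$ consists of eight planes. By (R3) their classes are alternately $z$ and $H^2-z$. Relation (R4) reads $H^3=2Hz$, and (R5) with $\tau=\tau'$ reads $z^2=H^2z$. We recover the known ring $\zz[H,z]/(H^3-2Hz,\,z^2-H^2z)$.
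\end{remark}

\subsection{Non-rational varieties}
If $Y$ has positive genus, then $X$ is contraction-free by Lemma~\ref{codim}. So the following covers all the non-rational cases. Enlarge $P$ so that all the divisors $\div(\chi^u)$ are supported on $\DD$.

\begin{theorem}\label{genus}
Let $X$ be contraction-free. Let $\Lambda=\qq$, or let $X$ be smooth and $\Lambda=\zz$. Let $K^*$ denote either $A^*(-)_\Lambda$ or $H^*(-,\Lambda)$. Then $K^*(X)$ is the quotient of $K^*(Y)[x_D:D\in\DD]$ by the relations
\begin{gather*}
x_I=0\ \ (D_I=\emptyset),\qquad x(\div\chi^u)=0\ \ (u\in M),\\
x(F_p)=[p]\ \ (p\in P),\qquad x_D\cdot K^{>0}(Y)=0\ \ (D\text{ vertical}).
\end{gather*}
\end{theorem}

\begin{proof}
These relations hold in $K^*(X)$, so the quotient $Q$ maps to $K^*(X)$.

Consider first Chow rings. By Lemma~\ref{charts}, $X$ has quotient singularities. So by~\cite{Vi} and Proposition~\ref{module}, $A^*(X)_\Lambda$ is $\Lambda[x_D:D\in\widehat\DD]$ modulo (R1) and (R2). Send $x_{F_p}$ to $[p]\in Q$ for $p\notin P$. This respects (R1). It also respects (R2): if $F_p\in I$ and $D_I=\emptyset$, then either $I$ has a second vertical member or $D_{I\setminus\{F_p\}}=\emptyset$. We get a surjection $A^*(X)_\Lambda\to Q$ which is a section of $Q\to A^*(X)_\Lambda$. This proves the statement for Chow rings, and also for cohomology when $Y=\pp^1$.

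Now let $Y$ have genus $g>0$. The charts of Lemma~\ref{charts} glue as in~\cite[Chapter IV]{KKMS}. Over $Y\setminus P$, the variety $X$ is the product with a complete simplicial toric variety $X_0$, smooth if $X$ is. Near $p\in P$ it is the pullback, along a uniformizer $t_p$, of a proper toric morphism $V_p\to\Aff^1$. Choose distinct points $a_p\in\Aff^1$ and glue the $V_p$ to $(\pp^1\setminus\{a_p\}_{p\in P})\times X_0$. This gives a rational contraction-free variety $X_1$ with the same singularities, incidences and divisors $\div\chi^u$.

Choose a continuous map $\theta\colon Y\to\pp^1$ which collapses a wedge $C\subseteq Y\setminus P$ of $2g$ circles, is a homeomorphism elsewhere, and equals $a_p+t_p$ near $p$. As a topological space $X$ is the pullback of $X_1$ along $\theta$. So $X_1$ is obtained from $X$ by collapsing $C\times X_0$ onto $X_0$. The map $X\to X_1$ has degree one, hence is injective on cohomology. The Mayer--Vietoris sequence therefore gives
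\[
0\to H^k(X_1)\to H^k(X)\to H^1(Y)\otimes H^{k-1}(X_0)\to0 .
\]
Thus the even part of $H^*(X)$ is $H^*(X_1)$, which is the even part of $Q$ by the rational case. The odd part is $H^1(Y)\otimes H^*(X_0)$, which is the odd part of $Q$ by the Danilov--Jurkiewicz theorem.
\end{proof}

\section{The homology groups}\label{hom}

In this section $X$ is rational and $\Lambda=\qq$. For a variety $V$ of dimension $e$ put $\HH^j(V)=H^{BM}_{2e-j}(V,\qq)(-e)$, which is $H^j(V,\qq)$ if $V$ is smooth. Let $E_r=(\cc^{r+1}\setminus0)^{n-1}$. If $\TT$ acts on $V$, put $V_r=(V\times E_r)/\TT$ and $\HH^j_\TT(V)=\HH^j(V_r)$ for $r\gg j$.

\begin{lemma}\label{pure}
The group $\HH^j_\TT(X)$ vanishes for odd $j$. The group $\HH_\TT^{2k}(X)$ is pure of weight $2k$, and the cycle map identifies it with $\MM_k$.
\end{lemma}

\begin{proof}
The variety $X_r$ is linear, since over the standard cells of $(\pp^r)^{n-1}$ it is a product with fiber $X$. By (T3) and Proposition~\ref{finite} it is enough to prove the vanishing and the purity. For this we may replace $X$ with the quotient $X/\Gamma$ of Lemma~\ref{quotient}, and so assume that all the $F_p$ are reduced.

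Let $J$ be a set of horizontal divisors, possibly empty, with $D_J\neq\emptyset$. For each $p\in\Aff^1$ choose a component $C_p$ of $F_p$ meeting $D_J$, which exists by completeness. Put
\[
X_J=\{x\in X\,:\,I(x)=J\cup\{C_p\}\text{ for some }p\in\Aff^1\}.
\]
This set is open in $D_J$. By Lemmas~\ref{order} and~\ref{codim} and Proposition~\ref{strata}, each fiber of $X_J\to\Aff^1$ is a single orbit, of dimension $n-1-|J|$. In Lemma~\ref{charts}(1) we can multiply the $\chi^u$ by powers of $t$ so that $\ord_{C_p}\chi^u=0$, and the toric chart is then a product with $\Aff^1$. So $X_J\to\Aff^1$ is a Zariski locally trivial torsor under a quotient torus. Hence $X_J$ is the product of $\Aff^1$ and an orbit.

The rest of $X$ consists of finitely many orbits. Order all these strata by the dimension of the orbits they contain, and in each dimension put the single orbits first. This gives a filtration of $X$ by closed subsets. For a stratum $V$ with stabilizer $G$, the group $\HH_\TT^*(V)=H^*(BG,\qq)$ is even and pure. The long exact sequences of Borel--Moore homology give the same for $X$.
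\end{proof}

\begin{proposition}\label{example}
Let $n\geq5$ and $m=n-2$. The hypersurface
\[
X=\{t_1\cdots t_m+y_1^{m-1}y_2+w_1^{m-1}w_2=0\}\subseteq\pp^{n+1}
\]
is a locally factorial rational $\TT$-variety of complexity one. The space $A^k(X)_\qq$ has dimension $n-2$ for $k=n-2$, and dimension one for the other $0\leq k\leq n$. The sum of the odd Betti numbers of $X$ is at least $\binom{n-3}2$.
\end{proposition}

\begin{proof}
In the homogeneous coordinate ring, $y_1$ is prime, and inverting it gives a localized polynomial ring. So the ring is factorial by Nagata's criterion. The diagonal matrices which scale the three monomials equally give a torus action of complexity one. The map $\pi$ is the pencil spanned by the monomials. We can take $|P|=3$, and then $\DD$ consists of the coordinate hyperplane sections and $|\Tr|=m\cdot2\cdot2$.

We apply Proposition~\ref{finite}. By (R1) all the $x_D$ equal the hyperplane class $H$. Use the generators $\mu_\tau z_\tau$. By (R3), the quotient of $A_{n-2}(X)_\qq$ by $H^2$ is
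\[
(\qq^m/\qq)\otimes(\qq^2/\qq)\otimes(\qq^2/\qq),
\]
so $\dim A_{n-2}(X)_\qq=m$. By (R4) all the $Hz_\tau$ are equal, and then (R3) gives $H^3=mHz_\tau$. So each other Chow group is spanned by a power of $H$. The statement on $A^k(X)_\qq$ follows from (T2).

Let $L$ be the Hodge--Deligne polynomial of $\Aff^1$. Split the affine cone over $X$ into the parts $\{y_1\neq0\}$, $\{y_1=0,\,w_1\neq0\}$ and $\{y_1=w_1=0\}$. Their polynomials are $(L-1)L^{m+2}$, $(L-1)L^{m+1}$ and $L^2(L^m-(L-1)^m)$. So the polynomial of $X$ is
\[
(1+L+\dots+L^{m+2})+L^{m+1}-L^2(L-1)^{m-1}.
\]
The coefficient of $L^{m-1}$ gives
\[
\sum_j(-1)^j\dim\Gr^W_{2m-2}H^j(X,\qq)=1-\binom{m-1}2 .
\]
The class $H^{m-1}$ contributes one to the even part of the sum, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homology}]
The Chow groups are given by Proposition~\ref{finite}. A basis of $M$ defines $n-1$ line bundles on $X_r$. The torsor $X\times E_r\to X_r$ is the complement, in their direct sum, of the $n-1$ coordinate subbundles of corank one. The intersections of these subbundles give a Mayer--Vietoris spectral sequence of mixed Hodge structures
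\[
\textstyle\bigwedge^iM_\qq\otimes\HH^j(X_r)(-i)\ \Longrightarrow\ \HH^{i+j}(X\times E_r).
\]
Its first differential is given by the first Chern classes of the line bundles, so it is the Koszul differential.

In any fixed range of degrees and for $r\gg0$, the abutment is $\HH^{i+j}(X)$. By Lemma~\ref{pure} the first page is the Koszul complex of the $S$-module $\MM$, and its $(i,j)$ term is pure of weight $j+2i$. The differential on page $s$ goes from $(i,j)$ to $(i-s,j+s+1)$, so for $s\geq2$ it connects different weights and vanishes. Hence
\[
\Gr^W_{2l}\HH^{2l-i}(X)\simeq\Tor_i^S(\MM,\qq)_l ,
\]
which for $l=n-k$ is the stated formula.

By (T3) the cycle map is bijective exactly when all the higher $\Tor$ groups vanish, that is, when $\MM$ is free. The odd homology is then zero. Conversely, if it is zero then $\Tor_1^S(\MM,\qq)=0$, so $\MM$ is free.

The examples are those of Proposition~\ref{example}. In them, the products of classes of lower degree span only the line $\qq H^{n-2}$ in $A^{n-2}(X)_\qq$.
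\end{proof}

\section{Higher complexity}\label{high}

In this section $X$ is smooth and projective of dimension $n$, with an effective action of a torus $\TT$ of dimension $n-c$. A class in $A^*(X)$ or $H^*(X,\zz)$ is \emph{decomposable} if it is a sum of products of two classes of positive degree. A \emph{fixed component} is a connected component of the fixed locus of a one-dimensional subtorus. It is smooth, invariant and different from $X$.

\begin{lemma}\label{decomp}
Let $i\colon F\to X$ be a fixed component, and let $\beta$ be a homogeneous class in $A^*(F)$ or $H^*(F,\zz)$. If $\deg\beta>0$ or $\codim F>c+1$, then $i_*\beta$ is decomposable.
\end{lemma}

\begin{proof}
Let $X^+$ and $X^-$ be the attracting and repelling sets of $F$. By~\cite{BB} they are smooth and locally closed, and they meet transversally along $F$. After inverting the subtorus if necessary, $X^-$ has positive codimension.

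Embed $X$ equivariantly in $\pp(\bigoplus_aV_a)$, where the $V_a$ are the weight spaces of the subtorus, and let $F\subseteq\pp(V_a)$. Then $X^+\subseteq\pp(V_{\geq a})$ and $X^-\subseteq\pp(V_{\leq a})$. The retraction $X^+\to F$ is the linear projection to $\pp(V_a)$, which is regular along $\pp(V_a)$. It follows that $\overline{X^+}\cap\overline{X^-}=F$.

Let $G^+\subseteq F\times X$ be the closure of the graph of the retraction. By the above, $G^+$ meets $F\times\overline{X^-}$ exactly along the diagonal of $F$, and it does so transversally. By the projection formula,
\[
i_*\beta=G^+_*(\beta)\cdot[\overline{X^-}].
\]
The first factor has degree at least $\deg\beta$. This settles the case $\deg\beta>0$.

It remains to treat $[F]$ when $\codim F>c+1$. Then $\dim F\leq\dim\TT-2$, so a two-dimensional subtorus acts trivially on $F$. Choose a one-dimensional subtorus of it in the kernel of one of its weights on the normal bundle of $F$. This subtorus has a fixed component $F'$ which strictly contains $F$. Apply the first case to the class of $F$ in $F'$.
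\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
The group $A^k(X)$ is generated by invariant subvarieties. For $k>c$ these have dimension less than $\dim\TT$, so each lies in a fixed component. By Lemma~\ref{decomp}, all classes in $A^k(X)$ are decomposable for $k>c+1$.

For cohomology, let $\TT$ act on $X\times X$ through the first factor. The diagonal is rationally equivalent to a combination $\sum a_G[G]$ of invariant subvarieties of dimension $n$. So each $\gamma\in H^k(X,\zz)$ satisfies
\[
\gamma=\sum a_G\,p_{1*}([G]\cdot p_2^*\gamma).
\]
If the general orbit in $G$ has dimension $n-c$, then $\dim p_2(G)\leq c$, and the term of $G$ vanishes for $k>2c$. Otherwise $G\subseteq F\times X$ for a fixed component $F$, and the term has the form $i_*\beta$. By Lemma~\ref{decomp}, $\gamma$ is decomposable for $k>2c+2$.

Finally, the smooth quadric of dimension $2c+2$ has an effective action of a torus of dimension $c+2$. Its groups $A^{c+1}$ and $H^{2c+2}$ have rank two, while the decomposable classes in them have rank at most one. So both bounds are sharp.
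\end{proof}

\end{document}
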